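\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\vk}{\varkappa}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\l}{\lambda}
\renewcommand{\t}{\theta}
\renewcommand{\O}{\Omega}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Fourier integral in Widom domains\\ without the Abel map}
\author{Claude}
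\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yuditskii's theorem on the Fourier integral generated by the
complex Martin function of a Denjoy domain of Widom type with the Direct Cauchy Theorem
(DCT). A single orthogonality relation for reproducing kernels takes the place of
canonical products and of the infinite dimensional Abel map.
\end{abstract}

\section{Introduction}

The subject of this note is a Paley--Wiener theorem for Hardy spaces in infinitely
connected domains \cite{Has}. It lies at the base of the inverse spectral theory of
reflectionless canonical systems \cite{Y,BLY}.

Let $\sE\subset\bbR_+=[0,\infty)$ be closed and unbounded, $0\in\sE$, and let
$\O=\bbC\setminus\sE$. Throughout, $\O$ is regular: its Green function $\cG(\l,a)$ tends
to zero as $\l$ approaches $\sE\cup\{\infty\}$. We fix a point $\l_*<0$.

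Multivalued functions in $\O$ are regarded as functions on the universal cover
$\bbD$, and locally uniform convergence is meant there. Values at negative points and
boundary values at $\xi\pm i0$, $\xi\in\sE$, are taken on a fixed sheet over
$\bbC\setminus\bbR_+$. A function $F$ has the \emph{character}
$\a:\pi_1(\O)\to\bbR/\bbZ$ if $F\circ\gamma=e^{2\pi i\a(\gamma)}F$ for all
$\gamma\in\pi_1(\O)$. With pointwise convergence, the characters form a compact
metrizable group $\pi_1(\O)^*$. If functions with characters converge locally uniformly
to a nonzero function, then their characters converge.

For $a<0$, the \emph{complex Green function} $\Phi_a$ is given by
$|\Phi_a|=e^{-\cG(\cdot,a)}$, with $\Phi_a(\l_*)>0$ when $a\ne\l_*$. It is a Blaschke
product with simple zeros at the points over $a$. Its character is denoted by $\b_a$.
The \emph{Martin function} at infinity is the locally uniform limit
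\[
\cM(\l)=\lim_{a\to-\infty}\frac{\cG(\l,a)}{\cG(\l_*,a)} .
\]
It is positive and harmonic in $\O$ and vanishes continuously on $\sE$, see
\cite{Koo,Y}. Let $\t$ be analytic with $\Im\t=\cM$ and $\t_*:=\t(\l_*)=i$, and let
$\eta x$ be the character of $e^{ix\t}$, $x\in\bbR$. This function is unimodular on
$\sE$, and it is bounded in $\O$ for $x\ge0$. It follows from the definitions that, for
integers $n=n(a)\ge0$ and $a\to-\infty$,
\begin{equation}\label{martin}
n\,\cG(\l_*,a)\to s\quad\Longrightarrow\quad
\Phi_a^n\to e^{is\t}\ \text{ locally uniformly},\qquad n\b_a\to\eta s .
\end{equation}

\begin{definition}
The space $L^p_{\partial\O}$ consists of the functions on the two sides of $\sE$ with
\[
\|F\|_p^p=\frac1{2\pi}\int_\sE\big(|F(\xi+i0)|^p+|F(\xi-i0)|^p\big)
\frac{d\xi}{\sqrt\xi}<\infty .
\]
The space $E^p(\a)$ consists of the functions of Smirnov class with character $\a$
whose boundary values are in $L^p_{\partial\O}$.
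\end{definition}

\begin{definition}
The domain $\O$ is of \emph{Widom type} if every character is the character of a nonzero
bounded analytic function. Let $\fj$ be the character of $\sqrt\l$. Such a domain
satisfies \emph{DCT} if $\oint_\sE F(\xi)\,d\xi/\sqrt\xi=0$ for every $F\in E^1(\fj)$.
\end{definition}

We quote the following classical facts. Part (a) goes back to Widom \cite{W} and
Pommerenke \cite{P}. Parts (b) and (c) are due to Hayashi and Hasumi, and each of them is
an equivalent form of DCT. For the present normalization see
\cite[Proposition 1.3, Theorem 1.5]{Y}.

\begin{theorem}[see \cite{Has}]\label{known}
Let $\O$ be of Widom type.
\begin{itemize}
\item[(a)] Division by a fixed outer function maps every $E^2(\a)$ isometrically onto the
nonzero space of all functions in $H^2(\bbD)$ with a certain character. In particular,
$E^2(\a)$ is a closed subspace of $L^2_{\partial\O}$ with a reproducing kernel
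$k^\a_\mu(\l)=k^\a(\l,\mu)$, and $k^\a(\l,\l)$ is bounded uniformly in $\a$ and locally
uniformly in $\l$.
\item[(b)] If DCT holds, then $k^\a(\l,\l)$ is continuous in $\a$ for each $\l$.
\item[(c)] If DCT holds, then $F\in L^2_{\partial\O}$ is orthogonal to $E^2(\a)$ exactly
when $\overline F\in E^2(\fj-\a)$.
\end{itemize}
\end{theorem}

Our aim is to prove the following theorem of Yuditskii.

\begin{theorem}[{\cite[Theorem 1.7]{Y}}]\label{main}
Let $\O$ be of Widom type with DCT.
\begin{itemize}
\item[(i)] The limit
\begin{equation}\label{limit}
v_\a(\l)=\lim_{a\to-\infty}\frac{k^\a(\l,a)}{k^\a(\l_*,a)}
\end{equation}
exists uniformly in $\a$ and locally uniformly in $\l$. It is continuous in $(\a,\l)$.
\item[(ii)] For every $\a$, the function
\[
\vk^\a(x)=k^\a(\l_*,\l_*)-e^{-2x\Im\t_*}k^{\a-\eta x}(\l_*,\l_*),\qquad x\in\bbR,
\]
is continuous and nondecreasing, so $d\vk^\a$ is a positive continuous measure.
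\item[(iii)] For compactly supported $g\in L^2_{d\vk^\a}$, the integral
\begin{equation}\label{fourier}
(\cF^\a g)(\l)=\int_{-\infty}^\infty g(t)\,e^{it(\t(\l)-\t_*)}v_{\a-\eta t}(\l)\,d\vk^\a(t)
\end{equation}
converges for a.e.\ $\l\in\partial\O$, and $\cF^\a$ extends to a unitary operator from
$L^2_{d\vk^\a}$ onto $L^2_{\partial\O}$. It maps the functions supported on $\bbR_+$
onto $E^2(\a)$. More generally, it maps the functions supported on $[x,\infty)$ onto
$e^{ix\t}E^2(\a-\eta x)$, and for these \eqref{fourier} holds at every $\l\in\O$.
\end{itemize}
\end{theorem}

The discrete prototype is the orthogonal basis $\{\Phi_a^nk_a^{\a-n\b_a}\}_{n\ge0}$ of
$E^2(\a)$, due to Sodin and Yuditskii \cite{SY}. Fourier integrals related to
Schr\"odinger operators appeared in \cite{DY,EVY}; in \cite{EVY} the integral is obtained
as a limit of Fourier series. The proof of Theorem \ref{main} in \cite{Y} first expresses
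the kernels, by means of DCT, through canonical products indexed by divisors. Their
dependence on $\a$ is controlled by the theorem of \cite{SY} that the Abel map from
divisors to characters is a homeomorphism. The integral is then obtained from weakly
convergent discrete measures. Bessonov, Luki\'c and Yuditskii \cite{BLY} proved a version
for sets that need not be semibounded, within a theory of unitary nodes and canonical
systems. We consider neither that extension nor the applications given in \cite{Y}.

The proof below uses only Theorem \ref{known}. Its main point is Lemma \ref{key}: up to an
explicit factor and a shift of the character, the kernel $k^\a_a$ \emph{does not depend on
$a<0$}. This fact can be read off from the product formula \cite[Lemma 2.4]{Y}. We show
that it follows from a one line computation, similar to the proof that kernel polynomials
are orthogonal for the weight multiplied by $x-a$ \cite[\S3.1]{Sz}. Divisors, products and
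the Abel map then become unnecessary. In Section 3 we keep from \cite{Y} the approximation
of $e^{ix\t}$ by powers of $\Phi_a$ and the density argument based on
Theorem \ref{known}(c). The approximation now serves only to prove one inequality,
Lemma \ref{local}, and no convergence of measures is involved.

\section{Reproducing kernels and generalized eigenfunctions}

From now on $\O$ is of Widom type with DCT. We start with two standard consequences of
Theorem \ref{known}.

\begin{lemma}\label{basic}
The kernel $k^\a(\l,\mu)$ is continuous in $(\a,\l,\mu)$. For $a<0$ we have
$k^\a(a,a)>0$ and
\begin{equation}\label{split}
E^2(\a)=\bbC\,k^\a_a\oplus\Phi_aE^2(\a-\b_a).
\end{equation}
\end{lemma}

\begin{proof}
The kernels are analytic in $\l$ and $\bar\mu$, and by (a) they form a normal family. If
$\a_n\to\a$, then by (b) every limit point of $k^{\a_n}$ equals $k^\a$ on the diagonal
$\l=\mu$, and hence everywhere. This gives the continuity.

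Since $\Phi_a$ is a Blaschke product, $\Phi_aE^2(\a-\b_a)$ is the set of $F\in E^2(\a)$
with $F(a)=0$, which is \eqref{split}. For a negative $b\ne a$ the function
$\Phi_a\frac{\l-b}{\l-a}$ is bounded. So multiplication by $\frac{\l-b}{\l-a}$ keeps such
an $F$ in $E^2(\a)$ and lowers the order of its zero at $a$. Starting from any nonzero
element of $E^2(\a)$, we reach one that does not vanish at $a$. Thus $k^\a(a,a)>0$.
\end{proof}

For $a<0$ the function $(1-\l/a)/\Phi_a$ has neither zeros nor poles. Put
\[
O_a(\l)=\sqrt{\frac{1-\l/a}{\Phi_a(\l)}},
\]
with $O_a(\l_*)>0$ when $a<\l_*$. Let $\chi_a$ be the character of $O_a$, so that
$2\chi_a=-\b_a$. The function $|O_a|^2=|1-\l/a|\,e^{\cG(\l,a)}$ is continuous and positive
in $\bbC$ and is asymptotic to $|\l/a|$ at infinity. Hence $1/O_a$ and all ratios
$O_b/O_a$ are bounded. On $\sE$ we have $O_a^2\Phi_a=1-\xi/a=|O_a|^2$, that is,
\begin{equation}\label{conj}
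\overline{O_a}=\Phi_aO_a\quad\text{on }\partial\O .
\end{equation}
Finally, \eqref{martin} with $n=1$, $s=0$ gives
\begin{equation}\label{toone}
O_a\to1\ \text{ locally uniformly},\qquad\chi_a\to0\qquad(a\to-\infty).
\end{equation}

\begin{lemma}[Main lemma]\label{key}
For a fixed $\a$, the functions $O_a\,k_a^{\a-\chi_a}$, $a<0$, are nonzero constant
multiples of one another.
\end{lemma}

\begin{proof}
Let $a,b<0$ and $Q=O_b/O_a$. Then $Qk_b^{\a-\chi_b}$ is a nonzero element of
$E^2(\a-\chi_a)$. By \eqref{conj}, $\Phi_a\overline Q=\Phi_bQ$ on $\partial\O$. If
$G\in E^2(\a-\chi_a-\b_a)$, then $\Phi_bQG$ belongs to $E^2(\a-\chi_b)$ and vanishes at
$b$. Therefore
\[
\langle\Phi_aG,\;Qk_b^{\a-\chi_b}\rangle=\langle\Phi_bQG,\;k_b^{\a-\chi_b}\rangle=0 .
\]
By \eqref{split}, $Qk_b^{\a-\chi_b}$ is a multiple of $k_a^{\a-\chi_a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Write $O=O_{\l_*}$ and $\chi=\chi_{\l_*}$, and define
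\begin{equation}\label{v}
v_\a(\l)=\frac{O(\l)\,k^{\a-\chi}(\l,\l_*)}{O(\l_*)\,k^{\a-\chi}(\l_*,\l_*)} .
\end{equation}
By Lemma \ref{basic} this function is continuous in $(\a,\l)$, and $v_\a(\l_*)=1$. By
Lemma \ref{key}, $O_ak_a^\a$ is a nonzero multiple of $v_{\a+\chi_a}$. Hence
$k^\a(\l_*,a)\ne0$ and
\[
\frac{k^\a(\l,a)}{k^\a(\l_*,a)}=\frac{O_a(\l_*)}{O_a(\l)}\,v_{\a+\chi_a}(\l).
\]
Now \eqref{limit} follows from \eqref{toone}. The convergence is uniform in $\a$ because
$\pi_1(\O)^*$ is compact.
\end{proof}

\section{Reproducing kernels and Fourier transform}

Fix $\a$ and write
\[
\vk=\vk^\a,\qquad f_t(\l)=e^{it(\t(\l)-\t_*)}v_{\a-\eta t}(\l),\qquad
H_x=e^{ix\t}E^2(\a-\eta x).
\]
The closed subspaces $H_x\subset L^2_{\partial\O}$ decrease as $x$ increases. The
reproducing kernel of $H_x$ is
\[
K_x^\mu(\l)=e^{ix(\t(\l)-\overline{\t(\mu)})}k^{\a-\eta x}(\l,\mu).
\]
By Theorem \ref{known}(a), $\|K_x^\l\|^2=e^{-2x\cM(\l)}k^{\a-\eta x}(\l,\l)$ tends to zero
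as $x\to+\infty$. Thus, for any choice of $\a$,
\begin{equation}\label{tail}
\lim_{x\to+\infty}K_x^\l=0,\qquad\bigcap_{x\in\bbR}e^{ix\t}E^2(\a-\eta x)=\{0\}.
\end{equation}

For a bounded interval $I=[x,y)$ put $H_I=H_x\ominus H_y$. The reproducing kernel of this
space is $K_I^\mu=K_x^\mu-K_y^\mu$. Disjoint intervals give orthogonal spaces, and
\begin{equation}\label{norm}
\|K_I^{\l_*}\|^2=K_I^{\l_*}(\l_*)=\vk(y)-\vk(x)=:\vk(I).
\end{equation}
So $\vk$ is nondecreasing. It is continuous by Theorem \ref{known}(b), and this proves
Theorem \ref{main}(ii).

The next lemma says that for a short interval all the kernels $K_I^\l$ are nearly
proportional.

\begin{lemma}\label{local}
For $I=[x,y)$, $\l\in\O$ and $c\in\bbC$,
\begin{equation}\label{ineq}
\|K_I^\l-\bar c\,K_I^{\l_*}\|^2\le\max_{x\le t\le y}|f_t(\l)-c|^2\;\vk(I).
\end{equation}
\end{lemma}

\begin{proof}
Let $a<\l_*$ and let $N$ be the integer part of $(y-x)/\cG(\l_*,a)$. By regularity
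$N\ge1$ for large $|a|$. Put $\a'=\a-\eta x$. Applying \eqref{split} $N$ times, we see
that the functions
\[
e_n=e^{ix\t}\,\Phi_a^n\,\frac{k_a^{\a'-n\b_a}}{\|k_a^{\a'-n\b_a}\|},\qquad0\le n<N,
\]
form an orthonormal basis of $H_x\ominus e^{ix\t}\Phi_a^NE^2(\a'-N\b_a)$. The reproducing
kernel of this space is
\[
L^\mu(\nu)=e^{ix(\t(\nu)-\overline{\t(\mu)})}
\Big(k^{\a'}(\nu,\mu)-\Phi_a(\nu)^N\,\overline{\Phi_a(\mu)}^{\,N}k^{\a'-N\b_a}(\nu,\mu)\Big).
\]
We know that $e_n(\l_*)\neq0$. Let $m=m(a)$ be an index $n$ for which
$|e_n(\l)/e_n(\l_*)-c|$ is largest. Parseval's identity gives
\begin{equation}\label{discrete}
\|L^\l-\bar c\,L^{\l_*}\|^2=\sum_{n<N}|e_n(\l)-c\,e_n(\l_*)|^2
\le\Big|\frac{e_m(\l)}{e_m(\l_*)}-c\Big|^2\,\|L^{\l_*}\|^2 .
\end{equation}

Let $a\to-\infty$ along a sequence for which $m\,\cG(\l_*,a)$ has a limit
$s\in[0,y-x]$. By \eqref{martin} and Theorem \ref{main}(i),
\[
\frac{e_m(\l)}{e_m(\l_*)}
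=e^{ix(\t(\l)-\t_*)}\,\frac{\Phi_a(\l)^m}{\Phi_a(\l_*)^m}\,
\frac{k^{\a'-m\b_a}(\l,a)}{k^{\a'-m\b_a}(\l_*,a)}\;\longrightarrow\;f_{x+s}(\l).
\]
Also $N\cG(\l_*,a)\to y-x$, so $L^\mu(\nu)\to K_I^\mu(\nu)$ by \eqref{martin} and
Lemma \ref{basic}. Both squared norms in \eqref{discrete} are fixed linear combinations of
the four numbers $L^\mu(\nu)$ with $\mu,\nu\in\{\l,\l_*\}$. Hence they converge to the
corresponding squared norms for $K_I$, and we obtain \eqref{ineq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
The vectors $K_I^{\l_*}$ are additive in $I$, orthogonal for disjoint intervals, and
satisfy \eqref{norm}. So the rule $U\one_I=K_I^{\l_*}$ defines an isometry
$U:L^2_{d\vk}\to L^2_{\partial\O}$. We show that $U$ is onto and is given by
\eqref{fourier}.

\smallskip\noindent\emph{Half-lines.}
Fix $\l\in\O$ and let $\varphi(t)=\overline{f_t(\l)}$, a continuous function of $t$. Divide
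$I=[x,y)$ into intervals $I_j$ on each of which $\varphi$ oscillates by at most
$\varepsilon$. Let $\varphi_j$ be a value of $\varphi$ on $I_j$. The spaces $H_{I_j}$ are
mutually orthogonal, so Lemma \ref{local} yields
\[
\Big\|K_I^\l-U\sum_j\varphi_j\one_{I_j}\Big\|^2
=\sum_j\|K_{I_j}^\l-\varphi_jK_{I_j}^{\l_*}\|^2\le\varepsilon^2\vk(I).
\]
Letting $\varepsilon\to0$ we get $K_I^\l=U(\one_I\varphi)$. Now let $y\to+\infty$. Since
$U$ is an isometry, \eqref{tail} shows that $\one_{[x,\infty)}\varphi\in L^2_{d\vk}$ and
\begin{equation}\label{kernel}
K_x^\l=U(\one_{[x,\infty)}\varphi).
\end{equation}
The image under $U$ of the functions supported on $[x,\infty)$ is closed, and it lies in
$H_x$ by the definition of $U$. By \eqref{kernel} it contains all reproducing kernels of
$H_x$, so it equals $H_x$. For $g$ supported on $[x,\infty)$, \eqref{kernel} also gives
\begin{equation}\label{inside}
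(Ug)(\l)=\langle Ug,K_x^\l\rangle=\int g(t)f_t(\l)\,d\vk(t),\qquad\l\in\O .
\end{equation}

\smallskip\noindent\emph{The whole line.}
Suppose that $F$ is orthogonal to the range of $U$, and so to every $H_x$. Then
$e^{-ix\t}F\perp E^2(\a-\eta x)$. By Theorem \ref{known}(c),
$\overline F\in e^{-ix\t}E^2(\fj-\a+\eta x)$ for all $x\in\bbR$. By \eqref{tail}, applied
to the character $\fj-\a$, we get $F=0$. Thus $U$ is unitary.

\smallskip\noindent\emph{Boundary values.}
Let $g$ be supported on $[x,y]$ and put $H'=e^{ix\t}E^2(\a-\chi-\eta x)$. By \eqref{v} and
Lemma \ref{basic}, the functions $f_t/O$, $x\le t\le y$, belong to $H'$ and have bounded
norms. The values $f_t(\xi\pm i0)$ are limits of $f_t(\xi\pm i/n)$, so they are measurable
in $(t,\xi)$. By Minkowski's inequality, the integral $J=\int g(t)f_t\,d\vk(t)$ converges
absolutely a.e.\ on $\partial\O$, and $J/O\in L^2_{\partial\O}$. By Fubini's theorem,
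\[
\langle J/O,h\rangle=\int g(t)\,\langle f_t/O,h\rangle\,d\vk(t),\qquad
h\in L^2_{\partial\O}.
\]
Taking $h\perp H'$, we find $J/O\in H'$. Taking for $h$ the reproducing kernels of $H'$
and using \eqref{inside}, we find that $J/O$ has the same values in $\O$ as $Ug/O$. The
latter function is also in $H'$, because $1/O$ is bounded. Hence $J=Ug$ a.e.\ on
$\partial\O$, that is, $\cF^\a g=Ug$.
\end{proof}

\begin{remark}
Lemma \ref{key} and its proof are valid in every regular Widom domain
$\bbC\setminus\sE$ of the above form. DCT enters only through the continuity of the
kernels in $\a$ and through the density of $\bigcup_xH_x$. On what can go wrong without
it, see \cite[Remark 2.7]{Y}.
\end{remark}

\begin{remark}
Taking $g(t)=\one_I(t)\overline{f_t(\mu)}$ in \eqref{inside}, we recover the identity
$K_I^\mu(\l)=\int_If_t(\l)\overline{f_t(\mu)}\,d\vk(t)$ of \cite[Theorem 2.6]{Y}. If
$\sE=\bbR_+$, $\l_*=-1$ and $z=\sqrt{-\l}$, then $O_a=1+z/\sqrt{|a|}$, $v_\a=1$,
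$e^{it\t}=e^{-tz}$ and $d\vk=\frac12e^{-2t}dt$. In this case Theorem \ref{main} reduces to
the theorems of Plancherel and Paley--Wiener.
\end{remark}

\end{document}
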